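\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\pf}{\noindent\emph{Proof:} }

\begin{document}

\title{Cusped hyperbolic three-manifolds of volume at most $3.7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Our main result is the following.

\begin{figure}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline\hline
v2124 & v2355 & v2533 & v2644 & v2731 & v3108 & v3127 & v3211 & v3376\\
\hline\hline
\end{tabular}
\end{center}
\caption{Nine two-cusped manifolds with seven tetrahedra, under their SnapPea
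names.}\label{fig:nine}
\end{figure}

\begin{theorem}\label{thm:main}
Every one-cusped orientable hyperbolic $3$-manifold $N$ with $\Vol(N)\le 3.7$ is
a Dehn filling of a cusped hyperbolic manifold which either has an ideal
triangulation with at most six tetrahedra or appears in Figure~\ref{fig:nine}.
\end{theorem}

Hyperbolic manifolds are complete and of finite volume, triangulations need not
be geometric, and a Dehn filling may leave any or all of the cusps unfilled. The
manifolds with at most six tetrahedra were tabulated by Callahan, Hildebrand and
Weeks \cite{chw}, and Burton \cite{bur} proved their census complete. Hence:

\begin{corollary}
A one-cusped orientable hyperbolic $3$-manifold of volume at most $3.7$ is one of
the $1199$ one-cusped orientable census manifolds with at most six tetrahedra, or
is a Dehn filling of one of $73$ manifolds: the $64$ orientable census manifolds
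with at most six tetrahedra and more than one cusp, and the nine in
Figure~\ref{fig:nine}.
\end{corollary}

Cao and Meyerhoff \cite{cm} found the two smallest orientable cusped manifolds.
Gabai, Meyerhoff and Milley \cite{gmm} showed that the one-cusped manifolds of
volume at most $2.848$ are fillings of $21$ manifolds with at most six
tetrahedra. The best previous bound known to us is $3.07$. It is due to Gabai,
Haraway, Meyerhoff, N.~Thurston and Yarmola \cite{ghmty}, whose list has $16$
manifolds with at most seven tetrahedra. The value $3.7$ was proposed as a goal
in \cite[\S9]{gmm} because it exceeds $3.6638\ldots$, the volume of the Whitehead
link complement. Thus Theorem~\ref{thm:main} applies to infinitely many
manifolds, whereas only $14$ cusped orientable manifolds have volume at most
$3.07$. Our list is longer than the earlier ones, although its members need no
more tetrahedra than those of \cite{ghmty}.

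By \cite{acs} and \cite{gt} (see \cite[\S1]{ghmty}), a closed orientable
hyperbolic $3$-manifold $Y$ other than Vol3 is a filling of a one-cusped manifold
of volume less than $3.02\Vol(Y)$. The manifold Vol3 is a filling of m007. So we
also get the following, where the range covered in \cite{ghmty} ends at
$1.01749$.

\begin{corollary}
Every closed orientable hyperbolic $3$-manifold of volume at most $1.225$ is a
Dehn filling of a cusped hyperbolic manifold which has at most six ideal
tetrahedra or appears in Figure~\ref{fig:nine}.
\end{corollary}

Write $V_c(N)$ for the volume of the maximal cusp of $N$. Manifolds with
$V_c(N)\le2.62$ are covered by the computer-assisted main theorem of
\cite{ghmty}, which we quote in Section~7. The new content of
Theorem~\ref{thm:main} is the complementary statement, whose proof needs no
computer.

\begin{theorem}\label{thm:big}
A one-cusped orientable hyperbolic $3$-manifold $N$ with $\Vol(N)\le3.7$ and
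$V_c(N)\ge2.62$ is a Dehn filling of a cusped hyperbolic manifold with at most
six ideal tetrahedra.
\end{theorem}

The overall strategy is that of \cite{gmm}. Short arcs from the cusp to itself
contribute volume, triangles spanned by these arcs take some of it away, and too
many triangles yield a simple submanifold of which $N$ is a filling. Following a
remark in \cite{mom}, we take the arcs and triangles from the decomposition dual
to the Ford domain, so they are embedded from the start. The main new point is
that we keep all the short arcs, however many there are. The whole loss caused by
a triangle can be charged to its longest side (Lemma~\ref{lem:sym}), and at a
suitable scale an arc can pay for three triangles (Lemma~\ref{lem:three}). This
reduces the volume estimate to a few inequalities in one variable.

Section~2 defines what it means for $N$ to be \emph{sparse}. Section~3 contains
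the volume formulas and the estimates for angles. Section~4 bounds the lengths of
the shortest arcs, and Section~5 shows that a manifold as in
Theorem~\ref{thm:big} is not sparse. Section~6 shows that a manifold which is not
sparse is a filling of one with at most six tetrahedra. Section~7 assembles the
proof.

\section{Definition of a sparse manifold}

From now on $N$ is a one-cusped orientable hyperbolic $3$-manifold. Its maximal
cusp lifts to a family of horoballs in $\BH^3$ with disjoint interiors. For two
of these put $x(A,B)=\exp d(A,B)\ge1$. In the notation of \cite{gmm} these
numbers are the squares $e_n^2$. No non-trivial element of $\pi_1(N)$ preserves a
pair $\{A,B\}$, as it would fix the point midway between them.

The canonical decomposition of Epstein and Penner \cite{ep} divides $N$ into
finitely many convex ideal polyhedra and is dual to the Ford domain. Take its
$2$-skeleton and cut each polygon into triangles by diagonals. The result is a
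complex $\CK$ of geodesic \emph{edges} and ideal \emph{triangles}, embedded in
$N$. An edge lifts to the line joining the centers of two horoballs $A$ and $B$,
and we attach to it the number $x(A,B)$. List the edges as
$\lambda_1,\lambda_2,\ldots$ so that these numbers satisfy
\[
1=x_1\le x_2\le x_3\le\cdots .
\]
Here $x_1=1$ because a point of tangency of two horoballs is interior to a face
of the Ford domain. If there are fewer than $i$ edges we put $x_i=\infty$.

A triangle has \emph{type} $(i,j,l)$ if its sides are
$\lambda_i,\lambda_j,\lambda_l$ in some order, repetitions being allowed. A set
of edges, or the set of their indices, \emph{supports} the triangles all of whose
sides lie in the set.

\begin{definition}
The manifold $N$, with the chosen complex $\CK$, is \emph{sparse} if the
following hold.
\begin{itemize}
\item[(S1)] One edge supports no triangle, and two edges support at most one.
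\item[(S2)] Three edges support at most three triangles. If $\{i,j\}$ supports a
triangle, then there is at most one $l$ for which $\{i,j,l\}$ supports three, and
the two further triangles then have type $(i,j,l)$.
\item[(S3)] For $k\ge4$, any $k$ edges support at most $3k-7$ triangles.
\end{itemize}
\end{definition}

\section{Lemmas on volumes and angles}

Let $\mu$ be the measure $dA/(1-|w|^2)$ on the unit disk.

\begin{lemma}\label{lem:faces}
There are subsets $P_i$ of the unit disk such that
\[
\Vol(N)=\sum_i\mu(P_i),\qquad V_c(N)=\sum_i\frac{\Area(P_i)}{x_i}.
\]
The set $P_i$ is cut out of the disk by one half-plane for each occurrence of
$\lambda_i$ as a side of a triangle. If the other two sides are $\lambda_j$ and
$\lambda_l$, this half-plane is $\{w:w\cdot e\le\delta\}$, where $e$ is a unit
vector and
\[
\delta=\frac{x_j+x_l-x_i}{2\sqrt{x_jx_l}}.
\]
\end{lemma}

\pf Let a lift of $\lambda_i$ join $A$ to $B$, and use the upper half-space model
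with $A$ the region above height $1$. The points equidistant from $A$ and $B$
form a hemisphere of radius $x_i^{-1/2}$. If $\lambda_i$ is not a diagonal, the
dual face of the Ford domain lies on this hemisphere. Project it vertically and
rescale by $\sqrt{x_i}$ about the center of $B$ to get $P_i$. The point over $w$
has squared height $(1-|w|^2)/x_i$. So the region above the face has volume
$\mu(P_i)/2$, and its part inside $A$ has volume $\Area(P_i)/(2x_i)$. The two
ends of $\lambda_i$ give two congruent faces, which are inequivalent under the
stabilizer of $A$. This proves both formulas, provided that diagonals are given
sets of measure zero.

The sides of the face are dual to the polygons containing the lifted edge. Let
$C$ be a third vertex of such a polygon. The corresponding side projects into the
radical line of the boundary circles of the hemispheres belonging to $B$ and $C$.
We choose $C$ so that $ABC$ is a triangle of $\CK$, say with $x(A,C)=x_j$ and
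$x(B,C)=x_l$. The centers of $B$ and $C$ are at distance $d=\sqrt{x_l/(x_ix_j)}$
(see \cite[\S3]{gmm}). The radical line is at signed distance
$(d^2+1/x_i-1/x_j)/(2d)=\delta/\sqrt{x_i}$ from the center of $B$, as claimed.
For a diagonal, the two adjacent triangles lie in one polygon and give opposite
half-planes with the same boundary line, so $P_i$ has measure zero.\qed

\bigskip
We next measure what a triangle cuts off. Extend $\arccos$ by $0$ on $[1,\infty)$
and by $\pi$ on $(-\infty,-1]$, and write $d\nu=dt/(1-t)$.

\begin{definition}
For $a,b,c,t\in(0,1)$ let
\[
C(a,b;t)=\frac{1-a-b+t}{2\sqrt{(1-a)(1-b)t}},\qquad
\theta(a,b;t)=\arccos C(a,b;t),
\]
\[
\ell(a,b,c)=\int_0^c\theta(a,b;t)\,d\nu,\qquad
G(c)=\int_0^c\pi\,d\nu=-\pi\log(1-c).
\]
\end{definition}

The following symmetry is an identity of Schl\"afli type.

\begin{lemma}\label{lem:sym}
The function $\ell$ is symmetric in its three variables. The function
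$\theta(a,b;t)$ is non-decreasing in $a$ if $t\le b$, and in $b$ if $t\le a$.
\end{lemma}

\pf The polynomial $\Delta(a,b,t)=4abt-(1-a-b-t)^2$ is symmetric, and
\begin{equation}\label{eq:sin}
1-C(a,b;t)^2=\frac{\Delta}{4(1-a)(1-b)t}.
\end{equation}
So $\theta$ is locally constant where $\Delta<0$. Where $\Delta>0$,
differentiation gives
\[
\frac{\partial\theta}{\partial a}=\frac{1+b-a-t}{2(1-a)\sqrt\Delta}.
\]
As $\theta$ is continuous, the second claim follows. Also $\theta\to0$ as
$a\to0$, because $1-b+t\ge2\sqrt{(1-b)t}$. Hence
\[
\ell(a,b,c)=\iint\frac{1+b-u-t}{2(1-u)(1-t)\sqrt{\Delta(u,b,t)}}\,du\,dt ,
\]
the integral being over the set where $0<u<a$, $0<t<c$ and $\Delta>0$. It
converges absolutely, since $\theta$ has variation at most $2\pi$ in its first
variable. This expression is symmetric in $a$ and $c$, while $\ell$ is symmetric
in $a$ and $b$ by definition.\qed

\begin{proposition}\label{prop:level}
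Let $y>1$ and $z_i=1-x_i/y$. For $0<t<z_1$ let $k=k(t)$ be the number of indices
with $z_i>t$, and let
\[
D(t)=\pi k-\sum\theta(z_i,z_j;t),
\]
where the sum has one term for each triangle of type $(i,j,l)$ with
$i\le j\le l\le k$. Then $\Vol(N)\ge\int_0^{z_1}D(t)\,d\nu$.
\end{proposition}

\pf For each $i$ with $z_i>0$ take the disk $|w|^2\le z_i$, whose measure is
$G(z_i)$. By Lemma~\ref{lem:faces}, $\Vol(N)$ is at least $\sum G(z_i)$ minus the
measures of the parts of these disks lying outside the various half-planes.

The $i$th disk is swept out by the circles $|w|^2=1-x_i/u$ with $x_i<u\le y$, and
$d\mu=d\phi\,du/(2u)$, where $\phi$ is the polar angle. Consider a triangle with
sides $\lambda_i,\lambda_j,\lambda_l$ in any order. If $x_l\ge u$, it does not
cut this circle, since
\[
\delta=\frac{x_j+(x_l-x_i)}{2\sqrt{x_jx_l}}\ge\sqrt{1-x_i/x_l}\ge\sqrt{1-x_i/u}.
\]
If $u$ exceeds all of $x_i,x_j,x_l$, it cuts off an arc of angle
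$2\theta(1-x_j/u,\,1-x_l/u;\,1-x_i/u)$. By Lemma~\ref{lem:sym}, the three
half-angles belonging to the triangle add up to
\[
u\,\frac{d}{du}\,\ell(1-x_i/u,\,1-x_j/u,\,1-x_l/u).
\]
So the triangle removes $\ell(z_i,z_j,z_l)$ in total if $z_i,z_j,z_l>0$, and
nothing otherwise. Therefore $\Vol(N)\ge\sum G(z_i)-\sum\ell(z_i,z_j,z_l)$. Now
write each $\ell$ as an integral in its smallest variable.\qed

\bigskip
For the rest of this section let $0<b\le a$ with $2a+b=1.39$, and put
\[
\alpha(t)=\theta(a,a;t),\qquad \beta(t)=\theta(a,b;t),\qquad s=\pi-\alpha-2\beta .
\]

\begin{lemma}\label{lem:three}
We have $s(t)\ge0$ for all $t$. If $1/2\le a\le0.577$, then $s(t)\ge2(t-0.1)$ for
$t\le a$.
\end{lemma}

\pf Write $a=\frac12+\epsilon$, so that $b=0.39-2\epsilon$ and $\epsilon>-0.04$.
Put $r=\sqrt t$, $C_1=C(a,a;t)$ and $C_2=C(a,b;t)>0$. Then
\[
C_1+2C_2^2-1=\frac{m^2-UV}{2(1-a)(1-b)r^2},
\]
where $m=0.11+\epsilon+r^2$, $U=(0.61+2\epsilon)r$ and $V=(1-r)(r+2\epsilon)$.
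Since $U+V=1.61r-r^2+2\epsilon$ and $4UV\le(U+V)^2$, we get
\begin{equation}\label{eq:key}
C_1+2C_2^2-1\ge
\frac{(3r^2-1.61r+0.22)(r^2+1.61r+0.22+4\epsilon)}{8(1-a)(1-b)r^2}.
\end{equation}
Both factors in the numerator are positive, the first because
$1.61^2<12\cdot0.22$. If $C_2\ge1$ then $\beta=0$ and $s\ge0$. Otherwise
$C_1>1-2C_2^2=\cos(\pi-2\beta)$, so again $s\ge0$.

Now let $1/2\le a\le0.577$; we may assume $0.1\le t\le a$. Then $C_1<1$, as
$C_1-1$ has the sign of $-V$. Also $C_2<1$. Indeed this is equivalent to
$|r-P|<\sqrt{ab}$ with $P=\sqrt{(1-a)(1-b)}$, and here $0.55<P<0.57$,
$0.31<r<0.76$ and $\sqrt{ab}>0.36$. Cosine is $1$-Lipschitz, so
$s\ge\cos\alpha-\cos(\pi-2\beta)$, which is the left side of \eqref{eq:key}.

We have $8(1-a)(1-b)\le2.44+3.12\epsilon$ and $r^2+1.61r+0.22<3$. So the right
side of \eqref{eq:key} is at least its value at $\epsilon=0$, namely
\[
\frac{3r^2+3.22r-1.7121+0.0484r^{-2}}{2.44}.
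\]
It remains to see that
\[
3.22r-1.88r^2+0.0484r^{-2}\ge1.2241\qquad(0.3\le r\le1).
\]
On $[0.6,1]$ discard the last term on the left. On $[0.3,0.6]$ replace it by its
tangent line $0.9075-1.5125r$ at $r=0.4$. In each case what remains is concave
and exceeds $1.25$ at both endpoints.\qed

\begin{lemma}\label{lem:ear}
Let $1/2\le a\le0.577$. Then $\ell(a,a,b)<0.551$, and for $b\le t\le a$,
\[
\pi-\alpha\ge1.45+1.3t,\qquad \pi-\alpha-\beta\ge2(t-0.1)+0.62 .
\]
\end{lemma}

\pf Note that $b\ge0.236$, so $\Delta(a,a,b)=4a^2b-0.39^2>0$. Put
$\theta_a=\theta(a,b;a)$, which is less than $\pi/2$, and
$\theta_b=\theta(a,a;b)$. Since $a(1-a)\ge b(1-b)$, equation \eqref{eq:sin} gives
\[
\frac{\sin\theta_b}{\sin\theta_a}=\sqrt{\frac{a(1-b)}{b(1-a)}}
\ge\frac{1-b}{1-a}\ge1 .
\]
Thus $\theta_b\ge\theta_a$, and as $\theta/\sin\theta$ increases we get
$\theta_b/(1-b)\ge\theta_a/(1-a)$. By Lemma~\ref{lem:sym},
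\[
\frac{d}{da}\,\ell(a,a,1.39-2a)=\frac{2\theta_a}{1-a}-\frac{2\theta_b}{1-b}\le0 .
\]
So it suffices to take $a=1/2$, where $\alpha=\arccos\sqrt t$. With
$\phi=\arccos\sqrt{0.39}=0.8963\ldots$ we find
\begin{align*}
\ell(\tfrac12,\tfrac12,0.39)&=\int_\phi^{\pi/2}2v\cot v\,dv\\
&=\pi\log2-2\Bigl(\phi-\frac{\phi^3}{9}-\frac{\phi^5}{225}
-\frac{2\phi^7}{6615}-\cdots\Bigr)=0.5504\ldots .
\end{align*}

Next, $C(a,a;t)$ decreases with $a$. Hence for $0.236\le t\le0.577$,
\[
\pi-\alpha=\frac\pi2+\arcsin C(a,a;t)\ge\frac\pi2+\frac{t-0.154}{0.846\sqrt t}.
\]
The right side is concave. Its values at the endpoints exceed $1.77$ and $2.22$,
so it is at least $1.45+1.3t$. Finally $\pi-\alpha-\beta=(\pi-\alpha+s)/2$. By
Lemma~\ref{lem:three} this exceeds $2(t-0.1)$ by at least
$(1.65-0.7t)/2>0.62$.\qed

\section{Bounding the shortest edges}

Let $\psi(v)=\pi(v-1-\log v)$ for $v\ge1$, and $\psi(v)=0$ for $v\le1$. The next
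lemma is the estimate obtained in \cite{cm} and \cite{gmm} by enlarging the cusp.

\begin{lemma}\label{lem:inflate}
For every $u\ge1$ we have $\Vol(N)\ge uV_c(N)-\sum_i\psi(u/x_i)$.
\end{lemma}

\pf By Lemma~\ref{lem:faces},
\[
\Vol(N)-uV_c(N)=\sum_i\int_{P_i}\Bigl(\frac1{1-|w|^2}-\frac u{x_i}\Bigr)dA .
\]
The integrand is negative only where $|w|^2<1-x_i/u$, and its integral over that
set is $-\psi(u/x_i)$.\qed

\begin{corollary}\label{cor:bounds}
Suppose $\Vol(N)\le3.7$ and $V_c(N)\ge2.62$. Then $x_2<1.55$. If $x_3$ is at
least $1.55$, $1.6$ or $1.8$, then $x_2$ is less than $1.44$, $1.29$ or $1.17$
respectively. In all cases
\begin{equation}\label{eq:psi}
\sum_{i\ge2}\psi(1.8/x_i)>\psi(1.8/1.17).
\end{equation}
\end{corollary}

\pf The lemma gives $\sum_{i\ge2}\psi(u/x_i)\ge R(u)$, where
$R(u)=2.62u-3.7-\psi(u)$. Everything follows from
\begin{align*}
R(1.55)&>0.0099>0.0088>\psi(1.55/1.44),\\
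R(1.6)&>0.083>0.079>\psi(1.6/1.29),\\
R(1.8)&>0.349>0.339>\psi(1.8/1.17).
\end{align*}\qed

\bigskip
We shall use \eqref{eq:psi} in a different form. For fixed $y\ge2$ let
\[
K(\xi)=\int_{0.1}^{1-\xi/y}2(t-0.1)\,d\nu
=1.8\log\frac{0.9y}{\xi}-1.8+\frac{2\xi}{y}
\]
if $\xi\le0.9y$, and let $K(\xi)=0$ otherwise.

\begin{corollary}\label{cor:K}
Under the hypotheses of Corollary~\ref{cor:bounds},
$\sum_{i\ge2}K(x_i)\ge K(1.17)$.
\end{corollary}

\pf This is clear if $x_2\le1.17$, so assume otherwise. For $\xi<1.8$,
\[
K(\xi)=\int_\xi^{0.9y}\frac{2(0.9y-u)}{yu}\,du,\qquad
\psi(1.8/\xi)=\int_\xi^{1.8}\frac{\pi(1.8-u)}{u^2}\,du .
\]
Since $0.9y\ge1.8$, the ratio of the first integrand to the second increases with
$u$. So $K(\xi)/\psi(1.8/\xi)$ is non-decreasing, and
\[
K(x_i)\ge K(1.17)\,\frac{\psi(1.8/x_i)}{\psi(1.8/1.17)}\qquad(i\ge2).
\]
Sum over $i$ and apply \eqref{eq:psi}.\qed

\section{Finding too many triangles}

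This section is devoted to the following statement.

\begin{proposition}\label{prop:notsparse}
If $\Vol(N)\le3.7$ and $V_c(N)\ge2.62$, then $N$ is not sparse.
\end{proposition}

\pf Suppose that $N$ is sparse. In each of four cases we choose a number
$x\in[1,1.8]$, set
\[
y=\frac{2+x}{1.61},\qquad a=z_1=1-\frac1y,\qquad b=1-\frac xy,
\]
and deduce from Proposition~\ref{prop:level} that $\Vol(N)>3.7$. These choices
give $2a+b=1.39$ and $0<b\le a<0.577$, so $\alpha$, $\beta$ and $s$ are defined.
The conditions $x\ge1.22$, $y\ge2$ and $a\ge1/2$ are equivalent.

Put $S_i=\int_0^{z_i}s\,d\nu$, with $S_i=0$ if $z_i\le0$. By
Lemma~\ref{lem:three} we always have $S_i\ge0$, and $S_i\ge K(x_i)$ if
$x\ge1.22$. Comparisons between values of $\theta$ below all come from
Lemma~\ref{lem:sym}. In particular $\beta\le\alpha$ for $t\le a$.

\medskip
\noindent\emph{Case 1: $\{1,2\}$ supports no triangle.} Take $x=x_2$, which is
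less than $1.55$. Then $b=z_2$. For $k\ge2$ the first $k$ edges support at most
$3(k-2)$ triangles. By (S1) at most $k-2$ of these have type $(1,1,l)$. Such a
triangle contributes $\alpha$ to the sum in $D$, and any other contributes at
most $\beta$. So $D\ge2\pi+(k-2)s$ for $k\ge2$, while $D=\pi$ for $k=1$. Thus,
with $n=2$,
\begin{equation}\label{eq:A}
\Vol(N)\ge G(a)+G(b)+\sum_{i\ne1,n}S_i,\qquad x=x_n .
\end{equation}

We claim that \eqref{eq:A} implies $\Vol(N)>3.7$ for any $n\ge2$ with
$x_n\le1.8$. The quantity $G(a)+G(b)=\pi\log(y^2/x)$ decreases for $x\in[1,2]$.
So for $x\le1.22$ it is at least $\pi\log(4/1.22)>3.73$. For $x\ge1.22$,
Corollary~\ref{cor:K} shows that the sum in \eqref{eq:A} is at least
\begin{align*}
K(1.17)-K(x)&=1.8\log\frac{x}{1.17}-\frac{2(x-1.17)}{y}\\
&\ge\Bigl(1.8-\frac{x+1.17}{y}\Bigr)\log\frac x{1.17}
\ \ge\ 0.54\log\frac x{1.17}.
\end{align*}
Here we used $\log(x/\xi)\ge2(x-\xi)/(x+\xi)$ for $x\ge\xi$, and then $x\le1.8$.
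The function $\pi\log(y^2/x)+0.54\log(x/1.17)$ has its minimum at
$x=2(\pi-0.54)/(\pi+0.54)=1.413\ldots$, where it exceeds $3.736$. This proves the
claim.

\medskip
In the remaining cases $\{1,2\}$ supports exactly one triangle. We take
$x=\min(x_3,1.8)$, so that $b\ge z_3$, and write $\gamma(t)=\theta(a,z_2;t)$. Call
$l\ge3$ \emph{exceptional} if $\{1,2,l\}$ supports three triangles. By (S2) at
most one index is exceptional.

Consider the triangles of type $(i,j,l)$ with $i\le j\le l\le k$. Those with
$j\ge3$ contribute at most $\beta$ each. For each non-exceptional $l\ge2$ there
is at most one with $j\le2$, and it contributes at most $\alpha$. For an
exceptional $l$ there are exactly two with $j\le2$, and each contributes
$\gamma$. Let $k\ge4$. By (S3) the sum in $D$ is at most
$(k-1)\alpha+(2k-6)\beta$ if no $l\le k$ is exceptional, and at most
$(k-2)\alpha+2\gamma+(2k-7)\beta$ otherwise. For $k=3$ the corresponding bounds
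are $2\alpha$ and $\alpha+2\gamma$. So $D=\pi$ for $k=1$, $D\ge2\pi-\alpha$ for
$k=2$, and for $k\ge3$,
\begin{equation}\label{eq:D}
D-(k-3)s\ge
\begin{cases}
3\pi-2\alpha&\text{if no $l\le k$ is exceptional},\\
3\pi-\alpha-2\gamma&\text{if $3$ is exceptional},\\
3\pi-\alpha-2\gamma+\beta&\text{if some $l$ with $4\le l\le k$ is exceptional}.
\end{cases}
\end{equation}

\medskip
\noindent\emph{Case 2: $x_3\le1.8$ and $3$ is exceptional.} Here $b=z_3$, and
Lemma~\ref{lem:sym} gives
\begin{equation}\label{eq:swap}
\int_0^b\gamma\,d\nu=\ell(a,z_2,b)=\int_0^{z_2}\beta\,d\nu .
\end{equation}
Integrating the bounds for $D$, we obtain
\[
\Vol(N)\ge G(a)+G(b)+\int_0^{z_2}(\pi-\alpha-2\beta)\,d\nu+\sum_{i\ge4}S_i .
\]
This is \eqref{eq:A} with $n=3$, so $\Vol(N)>3.7$.

\medskip
\noindent\emph{Case 3: $x_3\le1.8$ and $3$ is not exceptional.} Again $b=z_3$ and
\eqref{eq:swap} holds. Since $\beta\le\gamma\le\alpha$, the first and third
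expressions in \eqref{eq:D} are both at least $3\pi-2\alpha-(\gamma-\beta)$. Hence
\begin{equation}\label{eq:B}
\Vol(N)\ge G(a)+2\int_0^b(\pi-\alpha)\,d\nu
+\int_b^{z_2}(\pi-\alpha-\beta)\,d\nu+\sum_{i\ge4}S_i ,
\end{equation}
and every integrand here is non-negative.

If $x\le1.22$, then $a\le1/2$ and $b\ge0.39$. The first integral is then at least
$G(0.39)-\ell(\frac12,\frac12,0.39)>1$. Also $G(a)\ge\pi\log(3/1.61)>1.9$, so
$\Vol(N)>3.9$.

Let $x\ge1.22$. By Lemma~\ref{lem:ear}, the first integral in \eqref{eq:B} is at
least $G(b)-0.551$ and the second is at least $K(x_2)-K(x)+0.62\log(x/x_2)$. By
Corollary~\ref{cor:K}, $K(x_2)+\sum_{i\ge4}S_i\ge K(1.17)-K(x)$. Therefore
\[
\Vol(N)\ge\pi\log\frac{y^3}{x^2}-1.102+K(1.17)-2K(x)+0.62\log\frac x{x_2}.
\]
Insert the formula for $K$ and use $x/y=1.61-2/y$. This gives
$\Vol(N)\ge H(x)+0.62\log(x/x_2)$, where
\[
H(x)=(3\pi-1.8)\log y-(2\pi-3.6)\log x+\frac{10.34}{y}-5.835 .
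\]
For $x\le1.8$ the derivative of $H(x)+0.62\log x$ is at most
\[
\frac{7.625}{2+x}-\frac{16.64}{(2+x)^2}-\frac{2.06}{x}
\le\frac{7.625^2}{4\cdot16.64}-\frac{2.06}{1.8}<0 .
\]
So this function and $H$ are both decreasing. Corollary~\ref{cor:bounds} now
yields the following.
\[
\begin{array}{c|c|l}
\text{range of }x=x_3&\text{bound on }x_2&\text{lower bound for }\Vol(N)\\ \hline
{[1.22,\,1.55]}&x&H(1.55)>3.707\\
{[1.55,\,1.6]}&1.44&H(1.6)+0.62\log(1.6/1.44)>3.728\\
{[1.6,\,1.8]}&1.29&H(1.8)+0.62\log(1.8/1.29)>3.722
\end{array}
\]

\medskip
\noindent\emph{Case 4: $x_3>1.8$.} Now $x=1.8$ and $y=2.3602\ldots$.
Corollary~\ref{cor:bounds} gives $z_2>\zeta$, where $\zeta=1-1.17/y$. Let $w=z_l$
if there is an exceptional index $l$ with $z_l>0$, and let $w=0$ otherwise. Then
$w<b$. By \eqref{eq:D} we have $D\ge2\pi-\alpha$ for $w<t<z_2$, and
$D\ge3\pi-\alpha-2\gamma$ for $t<w$. So $\Vol(N)\ge\Phi(z_2)$, where
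\[
\Phi(z)=G(a)+\int_0^z(\pi-\alpha)\,d\nu+\int_0^w\bigl(\pi-2\theta(a,z;t)\bigr)d\nu .
\]
For $z\le a$, Lemmas~\ref{lem:sym} and~\ref{lem:three} give
\[
(1-z)\Phi'(z)=\pi-\alpha(z)-2\theta(a,w;z)\ge s(z)\ge0,
\]
the term in $\theta$ being absent if $w=0$. Hence $\Vol(N)\ge\Phi(\zeta)$. By
Lemma~\ref{lem:ear} the first two terms of $\Phi(\zeta)$ add up to at least
\[
\pi\log\frac{y^2}{1.8}-0.551+\int_b^\zeta(1.45+1.3t)\,d\nu
>3.549-0.551+0.837=3.835 .
\]
The last integrand of $\Phi(\zeta)$ is negative only for $t<\tau$, where
$\tau=a+\zeta-1=0.0806\ldots$. There it is at least
\[
\pi\,C(a,\zeta;t)=-\frac{\pi y(\tau-t)}{2\sqrt{1.17\,t}},
\]
because $\arcsin v\le\pi v/2$ on $[0,1]$. So the last term is at least
\[
-\frac{2\pi y\,\tau^{3/2}}{3(1-\tau)\sqrt{1.17}}>-0.115 ,
\]
and $\Vol(N)>3.72$. All four cases contradict the hypothesis.\qed

\section{From triangles to tetrahedra}

Let $p(N)$ be the least number of tetrahedra in an ideal triangulation of a cusped
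hyperbolic manifold of which $N$ is a Dehn filling. In this section we prove:

\begin{theorem}\label{thm:top}
If $p(N)\ge7$, then $N$ is sparse.
\end{theorem}

We use Matveev's complexity. A compact polyhedron is \emph{almost simple} if the
link of each point embeds in the complete graph $K_4$, and its \emph{vertices}
are the points whose link is all of $K_4$. For a compact orientable $3$-manifold
$M$, the complexity $c(M)$ is the least number of vertices of an almost simple
spine. The following facts are proved in \cite{mat}; see also \cite[\S1]{mar}.
\begin{itemize}
\item Complexity is additive under connected sum.
\item Cutting along an incompressible surface does not increase complexity.
\item If the interior of $M$ is a cusped hyperbolic manifold, then it has an
ideal triangulation with $c(M)$ tetrahedra.
\end{itemize}

Let $\bar N$ be $N$ with a small open cusp neighborhood removed, and let
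$T=\partial\bar N$. A connected submanifold of $\bar N$ is \emph{non-elementary}
if its fundamental group has non-abelian image in $\pi_1(N)$. The arguments in
the next lemma are those of \cite[\S1]{mom} and \cite[\S2]{mar}.

\begin{lemma}\label{lem:hyp}
Let $M\subset\bar N$ be a compact non-elementary $3$-dimensional submanifold whose
boundary consists of $T$ and possibly other tori. Then $p(N)\le c(M)$.
\end{lemma}

\pf A sphere in $M$ bounds a ball in $\bar N$ on the side away from $T$. So the
prime summand $M_1$ of $M$ containing $T$ is realized in $\bar N$ by adding balls
to $M$. It is irreducible and non-elementary, its boundary consists of
incompressible tori, and $c(M_1)\le c(M)$.

A torus $S$ in the interior of $\bar N$ is either parallel to $T$ or compressible.
In the second case the side of $S$ away from $T$ is a solid torus, or else a knot
exterior which becomes a ball when a thickened compressing disk is added. In
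every case one side of $S$, namely the collar, solid torus or knot exterior, has
the same image in $\pi_1(N)$ as $S$ itself. Cut $M_1$ along its JSJ tori one at a
time, always discarding that side. We are left with a non-elementary JSJ piece
$M_2$ having a boundary torus parallel to $T$, and $c(M_2)\le c(M)$.

If $M_2$ were Seifert fibered, a fiber on this torus would generate a parabolic
normal subgroup of the image of $\pi_1(M_2)$, and that image would be abelian. So
$M_2$ is hyperbolic by Thurston's theorem. Its other boundary tori are
compressible in $\bar N$, since otherwise $M_2$ would lie in a collar of $T$.
They therefore bound solid tori or knot exteriors outside $M_2$. Replace each
knot exterior in turn by a solid torus whose meridian crosses the boundary of the
compressing disk once. This replaces a ball by a ball, so the ambient manifold is
unchanged. In the end $N$ is exhibited as a Dehn filling of $M_2$.\qed

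\bigskip
Let $X$ be a non-empty subcomplex of $\CK$ with $k$ edges and $F$ triangles.
Assume that every edge has \emph{valence} at least two, that is, occurs at least
twice as a side of a triangle of $X$. Let $M$ be a regular neighborhood of
$T\cup(X\cap\bar N)$ in $\bar N$. It is built from $T\times I$ with $k$ one-handles
and $F$ two-handles, so $\chi(\partial M)=2(F-k)$. It is non-elementary, since it
contains $T$ and an edge.

The surface $\partial_+M=\partial M-T$ is made up of $2F$ \emph{hexagons}, one on
each side of each two-handle, of \emph{strips} along the one-handles, and of
regions of $T\times1$ called \emph{lakes}. Each hexagon meets strips along three
of its sides, and each strip joins two such sides. So every component of
$\partial_+M$ contains a positive even number of hexagons.

\begin{lemma}\label{lem:sphere}
A sphere in $\partial_+M$ contains at least four hexagons. If it contains exactly
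four, the corresponding triangles lift to the faces of a non-flat ideal
tetrahedron. Every such sphere contains a lake which is a disk and meets at least
three different hexagons.
\end{lemma}

\pf Lift the sphere homeomorphically to $\BH^3$. The three strips at a hexagon
lead to three other triangles, since valences are at least two. These are
distinct, as two ideal triangles share at most one edge. If there are no further
hexagons, each of the four triangles meets the other three along its three edges,
so they are the faces of a tetrahedron. It is not flat because the triangles have
disjoint interiors.

The hexagons and strips form a thickened graph in the sphere, so some lake is a
disk. This lifts to a bounded face of a graph with straight edges in a
horosphere. Such a face has at least three different edges, and they come from
different triangles.\qed

\begin{lemma}\label{lem:count}
If $\partial_+M$ consists of spheres and tori, then $p(N)\le3k-F$. This is always
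the case when $F\ge2k-2$.
\end{lemma}

\pf Let $q$ be the number of spheres. Suppose some component has genus at least
two. The Euler characteristic gives $q\ge F-k+1$, and counting hexagons gives
$2F\ge4q+2$. Together these yield $F\le2k-3$, which proves the second claim.

If there is no such component, then $q=F-k$. In each triangle of $X$ join the
center to the three sides by a tripod, and extend the tripod as a product across
the two-handle. Let $Q$ be the union of these pieces, the cocore disks of the
one-handles that they meet, and $\partial_+M$. Then $Q$ is almost simple and
$M-Q\cong T\times[0,1)$. It has $2F$ vertices, one at the center of each hexagon.

Let $M'\subset\bar N$ be obtained from $M$ by filling in the $q$ spheres with balls
and adding collars to the tori of $\partial_+M$. On each sphere choose a lake as
in Lemma~\ref{lem:sphere}, and delete the open disk of $Q$, bounded by singular
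curves, which contains it. This joins each ball to $T\times[0,1)$ along one disk,
so what remains is an almost simple spine of $M'$. Each deletion destroys at
least three vertices. Hence $c(M')\le2F-3q=3k-F$, and Lemma~\ref{lem:hyp} applies
to $M'$.\qed

\bigskip
\noindent\emph{Proof of Theorem~\ref{thm:top}:} Suppose that $k$ edges support
$F\ge\max(1,2k-2)$ triangles. If an edge has valence at most one, delete it
together with its triangle, if any. This lowers $3k-F$ and preserves
$F\ge2k-2$. It also preserves $F\ge1$, since $F=1$ forces $k=1$ and valence
three. When no deletion is possible Lemma~\ref{lem:count} applies. So
$p(N)\le3k-F$ for the original $k$ and $F$. As $p(N)\ge7$, this proves (S1), (S3)
and the first sentence of (S2).

For the rest of (S2) we follow \cite[\S7]{gmm}. Suppose that three edges support
three triangles. By (S1) all valences are at least two. By Lemma~\ref{lem:count},
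$\partial_+M$ has a component of genus at least two. Since $\chi(\partial M)=0$,
it also contains a sphere. There are six hexagons in all, so the sphere has four,
and we obtain a non-flat tetrahedron.

Two of its faces, say $ABC$ and $ABD$, project to the same triangle. Let
$g\in\pi_1(N)$ carry the first to the second. It cannot preserve $AB$, so after
renaming it carries $AC$ to $AB$, and then $gB=D$. If $gA=A$ and $gC=B$, then $g$
is parabolic and the tetrahedron is flat. Therefore
\[
(C,A,B,D)=(C,gC,g^2C,g^3C).
\]
The edges $CA,AB,BD$ project to one edge $\lambda_i$, the edges $CB,AD$ to an edge
$\lambda_j$, and $CD$ to an edge $\lambda_l$. Each triangle carries only two
hexagons, so the four faces project to at least two triangles. By (S1), then,
$i,j,l$ are distinct. The faces $ACD$ and $BCD$ are inequivalent, because an
equivalence would preserve $CD$. So the three triangles have types $(i,i,j)$,
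$(i,j,l)$ and $(i,j,l)$.

Finally, $g^{\pm1}$ are the only elements carrying one of the two lifts of
$\lambda_i$ in $ABC$ to the other. So the triangle of type $(i,i,j)$ determines
$l$. This proves (S2).\qed

\section{Proof of Theorem \ref{thm:main} and further questions}

Let $\Vol(N)\le3.7$. If $V_c(N)\ge2.62$, then $N$ is not sparse by
Proposition~\ref{prop:notsparse}, and so $p(N)\le6$ by Theorem~\ref{thm:top}. This
proves Theorem~\ref{thm:big}. If $V_c(N)<2.62$ we use the main theorem of
\cite{ghmty}, which for one-cusped manifolds reads as follows.

\begin{theorem}[Gabai, Haraway, Meyerhoff, N.~Thurston, Yarmola]
If $V_c(N)\le2.62$, then $N$ is a Dehn filling of one of s596, s647, s774, s776,
s780, s782, s785, or of one of the nine manifolds in Figure~\ref{fig:nine}.
\end{theorem}

The first seven of these have six tetrahedra, and Theorem~\ref{thm:main}
follows.\qed

\bigskip
Agol \cite{ago} showed that an orientable hyperbolic $3$-manifold with two cusps
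has volume at least that of the Whitehead link complement. The same then holds
with more cusps, since filling decreases volume. Theorem~\ref{thm:main} therefore
covers every cusped orientable manifold of smaller volume, that is, the whole
first infinite string of cusped volumes discussed in \cite[\S9]{gmm}. To list
that string one must still examine the fillings of our $73$ manifolds, for
instance with the slope bound of Futer, Kalfagianni and Purcell \cite{fkp}, as
Milley \cite{mil} did for the bound $2.848$. We have not carried out this
computation.

We also do not know whether the $21$ manifolds of \cite{gmm} already suffice up
to volume $3.7$. Finally, the proof of Theorem~\ref{thm:top} shows that a larger
value of $p(N)$ forces still fewer triangles on large sets of edges, while
Proposition~\ref{prop:level} holds for every $y$. It would be interesting to know
which volumes can be reached by allowing eight or nine tetrahedra.

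\end{document}
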